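\documentclass[onecolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{Cluster Division and the Spreading Velocity in the Stochastic Nonlocal Fisher Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the stochastic nonlocal Fisher equation, individuals diffuse, give birth and compete over a range $w$. When $w$ is large, the population spreads only through rare divisions of its clusters. Simulations by Ganan and Kessler indicated that the velocity then obeys $\ln v\propto -w/N_C^{\alpha}$, where $N_C$ is the carrying capacity and $\alpha$ is an unexplained, kernel-dependent exponent. Here we prove this law for the full many-cluster process, and determine both the exponent and the coefficient. For the flat-top kernel, $\ln v\sim-w\sqrt{a/(2DN_C)}$ for every $N_C$, where $a$ is the birth rate and $D$ the diffusion constant. For a kernel that falls off from its maximum as $|x|^p$, we find $\alpha=1/2+1/p$ at large $N_C$, and the coefficient is an integral over the lowest eigenvalue of a Wright--Fisher operator. To exponential accuracy the velocity equals the division rate, rather than its square root. These results concern individuals that do not compete with themselves. We show that if self-competition is included, the population dies out at large $w$.
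\end{abstract}
\maketitle

\section{Introduction}

Demographic noise has two well-known effects on a diffusing population. If competition is local, it lowers the velocity of a Fisher front~\cite{fisher,kpp} by an amount that vanishes logarithmically with the population density~\cite{bd,mmq}. If competition is global, it stops the spreading altogether, and the population wanders as a single cluster~\cite{meyer,young}. Competition of finite range interpolates between these limits, and produces separated clusters that can be read as species~\cite{rogers}.

The spreading problem at finite range is best understood at high density. The deterministic equation spreads at the Fisher velocity~\cite{bnpr,penington}. For a lattice version of the particle system, Maillard and Penington~\cite{mp} proved survival, and spreading at nearly the competition-free velocity, when the density is large at a fixed kernel. The opposite regime was explored by Ganan and Kessler~\cite{gk}. They observed that for a large range $w$ the population advances when a cluster splits and its two parts drift apart, and they fitted their simulations to
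\begin{equation}\label{eq:gk}
v\propto\sqrt{aD}\,\exp\left(-\frac{b\,w\sqrt{a/D}}{N_C^{\alpha}}\right),
\end{equation}
with a different $\alpha$ for each of four kernels. To our knowledge, neither Eq.~\eqref{eq:gk} nor the values of $\alpha$ and $b$ have been derived. A deterministic cutoff does not reproduce this mode of spreading~\cite{gk}, nor the fragmented states recently found in a related model~\cite{ks}.

We consider individuals on the line that diffuse with constant $D$ and give birth in place at rate $a$. Individual $j$ kills individual $i\ne j$ at rate $(a/N_C)K((x_i-x_j)/w)$. We write
\[
k=K/K(0),\qquad s=1-k,\qquad N=N_C/K(0).
\]
The kernel is even and nonincreasing in $|u|$. It is either the flat-top kernel, or it is continuous with
\begin{equation}\label{eq:kernel}
k(u)\le Ce^{-c|u|},\qquad s(u)\sim\sigma|u|^p\quad(u\to0),\qquad \sigma,p>0 .
\end{equation}
Start from one individual at the origin and let $R_t$ be the rightmost position at time $t$. We denote by $v_+$ and $v_-$ the upper and lower limits of $\av{R_t}/t$ as $t\to\infty$. Let $\Lambda(S)$ be the lowest eigenvalue of
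\begin{equation}\label{eq:eig}
z(1-z)\left[f''+S(1-2z)f'\right]=-\Lambda f,\qquad f(0)=f(1)=0 .
\end{equation}

\begin{theorem}\label{th:main}
(a) For the flat-top kernel $K(x)=\frac12\theta(1-|x|)$ and every $N_C>0$,
\[
v_\pm=\sqrt{aD}\,\exp\left[-(1+o(1))\,w\sqrt{\frac{a}{2DN_C}}\,\right],\qquad w\to\infty .
\]
(b) For a continuous kernel obeying Eq.~\eqref{eq:kernel},
\[
v_\pm=\sqrt{aD}\,\exp\left[-(1+\varepsilon_\pm)\,\frac{b_p}{\sigma^{1/p}}\,\frac{w\sqrt{a/D}}{N^{\alpha}}\right],
\qquad \alpha=\frac12+\frac1p,\qquad b_p=\int_0^\infty\!\sqrt{\frac{\Lambda(y^p)}{2}}\,dy,
\]
where $0<b_p<\infty$ and $\lim_{N\to\infty}\limsup_{w\to\infty}|\varepsilon_\pm|=0$.
\end{theorem}

The exponents compare with the fitted ones as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
kernel & flat-top & super-Gaussian & Gaussian & triangular\\ \hline
$p$ & $\infty$ & $4$ & $2$ & $1$\\
$\alpha$, Theorem~\ref{th:main} & $1/2$ & $3/4$ & $1$ & $3/2$\\
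$\alpha$, Ref.~\cite{gk} & $0.5$ & $\approx0.7$ & $1$ & $\approx1.2$\\
\hline\hline
\end{tabular}
\end{center}
The fit for the triangular kernel lies below the asymptotic value. This is presumably a finite-$N$ effect, but we have not tested it numerically.

The death rate as written in Ref.~\cite{gk} includes the term $j=i$. We omit this term, as is done in Ref.~\cite{ks}. It changes the death rate only by $a/N$, but with it there is no asymptotic velocity to compute.

\begin{theorem}\label{th:ext}
If each individual also kills itself at rate $a/N$, then for every $N$ and all sufficiently large $w$ the population dies out with probability one.
\end{theorem}

The heuristic picture behind Theorem~\ref{th:main} is simple. Set $a=D=1$. If two subclusters are a distance $uw$ apart, one of them is lost at some rate $\lambda(u)$, while their distance diffuses with constant $2$. A WKB estimate of the probability that they separate is then $\exp(-w\int\sqrt{\lambda/2}\,du)$. The rate $\lambda$ is of order $1/N$ until reduced competition overcomes genetic drift, which happens at $Ns(u)\sim1$. The integral is therefore of order $N^{-1/2}N^{-1/p}$. Two things are missing from this picture. One must show that more complicated divisions are not cheaper. One must also pass from one cluster to a front made of many interacting clusters, in a system that has no comparison principle.

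Several ingredients have earlier sources. The division mechanism is that proposed in Ref.~\cite{gk}. Equation~\eqref{eq:eig} is the classical problem of the loss of an allele under heterozygote advantage~\cite{robertson,miller}. The delay of evolutionary branching by drift has been studied in Refs.~\cite{claessen,sagitov,wakano}. A velocity linear in the growth rate is known for strongly noisy Fisher waves and for branching--coalescing particles~\cite{dms,hk,mmr}. A density bound uniform in the initial condition, like our Lemma~\ref{lem:density}, appears in Ref.~\cite{mp}.

In the next section we set up the basic estimates and prove Theorem~\ref{th:ext}. We then bound the velocity in terms of two single-cluster probabilities. Finally we compute these probabilities, first for the flat-top kernel and then for continuous kernels.

\section{Methods}

From now on $a=D=1$. Until Sec.~\ref{sec:cont}, $N$ is fixed and $w\to\infty$. The letters $C,c$ denote positive constants and $\Pi$ denotes a power of $w$; all may change from line to line. We write $F\lesssim F'$ for $F\le e^{o(w)}F'$. A quantity is \emph{negligible} if it is $O(e^{-Mw})$ for every $M$. The generator is $\cL$.

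We construct the process from a branching Brownian motion (BBM) without deaths. Each ordered pair $(j,i)$ carries a Poisson clock of rate $k((x_i-x_j)/w)/N$. If it rings while both are alive, $j$ kills $i$. By the first moment of the BBM,
\begin{equation}\label{eq:bbm}
\Pr(\text{a descendant of a given individual moves by $y$ within time $t$})\le Ce^{t-y^2/4t}.
\end{equation}

\subsection{Local Densities}

Let $\chi(u)=1/\cosh(c_0u)$, with $c_0$ so small that $(1+u^2)k(u)\le C\chi(u)$. Define $Q_x=\sum_i\chi((x_i-x)/w)$.

\begin{lemma}\label{lem:density}
For any finite initial configuration and any $\theta\ge1$, the probability that $Q_x$ exceeds $y$ during $[t,t+1]$ is at most $C_\theta e^{-\theta y}$ for $t\ge1$. For $t=0$ it is at most $C_\theta e^{-\theta(y-Q_x(0))}$.
\end{lemma}

\begin{proof}
Divide the line into cells of length $u_0w$, where $k(u_0)>0$. Let $n_b$ be their occupations and $\chi_b$ the weights at their midpoints. Since $\sum_b\chi_b\le C$, the Cauchy--Schwarz inequality shows that the death rates $d_i$ obey
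\[
\sum_i d_i\chi_i\ge c\sum_b\chi_bn_b(n_b-1)\ge cQ^2-CQ .
\]
Put $V=e^{\theta Q}$. Births and diffusion contribute at most $C_\theta QV$ to $\cL V$, and $1-e^{-\theta\chi}\ge\chi/2$. Hence $\cL V\le C_\theta-c_\theta V\ln^2V$. The function $V\ln^2V$ is convex and its reciprocal is integrable at infinity. Thus $\av V\le C_\theta$ for $t\ge1$, whatever $V(0)$ is. Now apply the maximal inequality to the supermartingale $V-C_\theta t$.
\end{proof}

Since $\theta$ is arbitrary, we can fix $n_w=o(w)$ such that the bound at $y=n_w$ is negligible. We call the evolution \emph{regular} in a region of space and time if, in that region,
(i) $Q_x\le n_w$;
(ii) no line of descent moves more than $w$ in unit time;
(iii) nobody is killed from a distance greater than $w^3$; and
(iv) the front moves at most $\Pi$ in unit time.

\begin{lemma}\label{lem:regular}
Let $\Delta_t=\sup_{t\le t'\le t+1}|R_{t'}-R_t|$. Then $\av{\Delta_t^2}\le\Pi$ uniformly in $t$. For any fixed $M$, the evolution is regular within distance $e^{Mw}$ of $R_t$ during $[t,t+e^{Mw}]$, except with a probability that is negligible uniformly in $t$. Regularity also holds, with $n_w$ doubled, if the process is restarted from any subset of a configuration obeying (i).
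\end{lemma}

\begin{proof}
Let $H$ be the supremum of $Q_x(t')/(1+|x-R_{t-1}|)^{1/2}$ over $x$ and $t'\in[t,t+1]$. Lemma~\ref{lem:density}, applied from time $t-1$ on a grid of spacing $w$, shows that all moments of $H$ are bounded.

By Eq.~\eqref{eq:bbm}, the front advances by more than $y$ with conditional probability at most $Ce^{-y}Q_{R_t}(t)$. To bound its retreat, tag the leading individual, and pass the tag to the killer whenever its bearer dies. When the tag is at $x$, the first and second absolute moments of its jumps per unit time are at most $CwQ_x$ and $Cw^2Q_x$. If $\Xi$ is its largest displacement during $[t,t+1]$, Doob's inequality gives
\[
\av{\Xi^2}\le Cw^2\av{1+H^2(1+\Xi+\Delta_{t-1})}.
\]
Young's inequality then yields $\av{\Delta_t^2}\le\Pi+\frac12\av{\Delta_{t-1}^2}$, which proves the first claim.

It follows that $|R_t-R_{t-1}|\le e^{M'w}$ except with probability $\Pi e^{-2M'w}$, for any $M'$. Lemma~\ref{lem:density} and a union bound now give (i), also after a restart. Given (i), a violation of (ii) or (iii) has probability $O(e^{-cw^2})$ per cell and unit time. The tag then jumps at rate at most $Cw$. Up to a negligible event it makes fewer than $w^2$ jumps in unit time, each of length at most $w^3$, and this gives (iv).
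\end{proof}

Below, the displacements of the front and the numbers of individuals near it have second moments $e^{O(w)}$. By the Cauchy--Schwarz inequality, irregular evolutions therefore contribute negligibly to the averages we take. We count events only while the evolution is regular, and we do not display negligible errors.

\subsection{Families}

We need a precise substitute for the notion of a cluster. Fix $0<r<r'$ with $k(r')>0$. The population is partitioned into \emph{families}, and each newborn joins the family of its parent. A family with one member is \emph{single}. An \emph{excursion} begins when a single family gives birth, and ends when the family is single again or \emph{breaks}. It breaks when its diameter reaches $rw$, when the excursion has lasted $w^2$, or when a member is at distance $w^3$ from the excursion's starting point. At a break, every member becomes a single family.

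\begin{lemma}\label{lem:crude}
Whatever the other families do, the duration of an excursion has an exponential tail, and the excursion breaks with probability at most $e^{-cw}$. Breaks by the last two rules have negligible probability.
\end{lemma}

\begin{proof}
Before a break, the size $n$ of the family has birth rate $n$ and death rate at least $k(r)n(n-1)/N$. It is dominated by the logistic chain with these rates, whose return time to $n=1$ has an exponential tail. So the excursion outlasts $\delta w$ with probability at most $Ce^{-c\delta w}$. By Eq.~\eqref{eq:bbm}, the diameter reaches $rw$ earlier with probability at most $Ce^{\delta w-r^2w/16\delta}$. Take $\delta$ small. The same two bounds dispose of the other rules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Lemma~\ref{lem:crude} remains true with self-competition. The maximum of the dominating chain during an excursion has all moments, so an excursion creates at most $e^{-cw}$ new families on average. A single family now dies before giving birth with probability at least $1/(N+1)$, so it makes at most $N$ excursions on average. Each generation of families is thus smaller in mean than the previous one by a factor $Ne^{-cw}<1$. Only finitely many families ever appear, and each lives for a finite time.
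\end{proof}

We return to the model without self-competition. A \emph{free} family ignores all outsiders and, when it breaks, is replaced by one individual at its mean position. The \emph{center} $Y$ of a family is its expected position at the end of the current excursion under free evolution. For a single family it is the actual position. The center is always within $2w^3$ of every member. By reflection symmetry a complete free excursion has zero mean displacement, so the center of a free family is a martingale.

We divide time into \emph{steps} of length $\tau=2w^2$. The increment $\xi$ of a free center over a step satisfies, from any regular state,
\begin{equation}\label{eq:xi}
\av\xi=0,\qquad\av{\xi^2}\ge c,\qquad|\xi|\le Cw^3,
\end{equation}
the last up to a negligible event. The variance bound holds because the family is single at some time in the first half of the step, and then diffuses without giving birth for a unit time with probability $1/e$.

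A family is \emph{crowded} in a step if another center is within $w^4$ of its own when the step begins. By (ii) and (iii), an uncrowded family evolves freely for two steps, or until it breaks. Crowding, on the other hand, is likely to be fatal to somebody.

\begin{lemma}\label{lem:merge}
If a family is crowded in a regular configuration, then with probability at least $e^{-o(w)}$ some family dies within time $\Pi$ and within distance $\Pi$ of it.
\end{lemma}

\begin{proof}
Let $A,A'$ be families with centers within $w^4$. Say that two individuals of different families are in \emph{contact} if their distance is at most $d_*=w\sup\{u:k(u)\ge w^{-20}\}$. Note that $d_*\ge r'w$. We first show that, with probability $1-o(1)$, a member of $A\cup A'$ makes a contact within time $w^{13}$.

A break creates a contact at once, as does an overlap of the two families. So suppose that $A$ lies to the right of $A'$. Before contact, outsiders kill members of $A\cup A'$ at rate at most $Cw\cdot w^3\cdot w^{-20}$. With probability $1-o(1)$ the two families therefore evolve freely and independently until contact or time $w^{13}$. For free families, Eq.~\eqref{eq:xi} and optional stopping show that $Y_A-Y_{A'}$ leaves $[-w^4,w^5]$ in mean time at most $Cw^{12}$, and does so at the upper end with probability $O(1/w)$. At the lower end, $A$ lies entirely to the left of $A'$. Either a break has occurred or two lines of descent have crossed, so there has been a contact.

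Now let $i$ and $j$ be in contact. The family of $i$ has at most $Cn_w$ members. We prescribe the next two units of time.
\begin{enumerate}
\item No member of this family gives birth. The members and $j$ all stay within distance $3$ of their starting points, and $|x_i-x_j|\le d_*-1$ during the second unit.
\item In the first unit, the clock from $i$ to each other member rings.
\item In the second unit, the clock from $j$ to $i$ rings.
\item No other clock directed at $i$ or $j$ rings.
\end{enumerate}
The first event has probability at least $e^{-Cn_w}$. Given the BBM, the other three are independent. The second has probability at least $e^{-Cn_w}$, because $k(r')>0$, and the third at least $cw^{-20}$. The integrated rate of the clocks in the fourth has conditional mean at most $Cn_w$, so Jensen's inequality gives another factor $e^{-Cn_w}$. On these events all members die without offspring.
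\end{proof}

\section{Spreading Velocity}

In this section we reduce the velocity to two properties of an isolated cluster.

\begin{proposition}\label{prop}
Suppose that $0<I\le J<6I/5$ and that, for large $w$, the following hold.

(A) An excursion of a free family breaks with probability at most $\Gamma=e^{-Iw}$.

(B) With probability at least $e^{-Jw}$, a population started from one individual consists, at some time before $w^9$, of exactly two individuals at least $2w^4$ apart.

Then $e^{-Jw}\lesssim v_-\le v_+\lesssim e^{-Iw}$.
\end{proposition}

Here $t$ counts steps, and $\av\cdot_t$ is the average conditioned on the beginning of step $t$. We order the centers as $X=Y_1\ge Y_2\ge\cdots$, with gaps $g_j=Y_{j-1}-Y_j$ and $g_1=\infty$. Since $|X-R|\le2w^3$, we may follow $X$ instead of $R$. Sums over families are restricted to a window that extends $\Gamma^{-2}$ behind the front. In each application, either the weights at the edge of the window are negligible or there are no families there.

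\subsection{Counting Families}

Take a positive weight $\omega(y)$ with $|\omega'|\le\mu\omega$ and $|\omega''|\le\mu^2\omega$, where $\mu$ is exponentially small in $w$. Let $Z=\sum_j\omega(Y_j)$, and let $\cC$ be the same sum over crowded families. Let $\cB$ and $\cD$ count the breaks and the deaths of families during the step. Each such event is weighted by $\omega$ at the center of the ancestral family at the beginning of the step.

A free increment changes the mean weight of a family by at most $\Pi\mu^2\omega$. The descendants of a crowded or broken family lie within $Cw^3$ of it. Each break adds at most $Cw$ families, and each death removes one. Hence
\begin{equation}\label{eq:Z}
\av{Z_{t+1}-Z_t}_t\le\Pi\left(\mu^2Z+\mu\,\cC+\av{\cB}_t\right)-\av{\cD}_t .
\end{equation}

Write $\overline F=\sum_{t<T}\av{F_t}$. By Lemma~\ref{lem:merge}, each crowded family is followed by a nearby death with probability $e^{-o(w)}$. A given death is counted in this way for at most $\Pi$ families and steps. Thus there is a $\beta=e^{o(w)}$ such that
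\begin{equation}\label{eq:C}
\overline\cC\le\beta\,\overline\cD+\Pi\max_{t\le T}\av{Z_t},
\end{equation}
where the last term accounts for the final $\Pi$ steps.

To count breaks, we assign each to the step in which its excursion began, which is the same step or the previous one. An uncrowded family begins on average at most $\tau$ excursions in a step before it breaks, and (A) applies to them. Every other excursion is begun by a descendant of a family that was crowded or has broken in that step, and Lemma~\ref{lem:crude} applies to it. This gives $\overline\cB\le\Pi[\Gamma\overline Z+e^{-cw}(\overline\cC+\overline\cB)+Z_0]$, and so
\begin{equation}\label{eq:B}
\overline\cB\le\Pi\left(\Gamma\,\overline Z+e^{-cw}\,\overline\cC+Z_0\right).
\end{equation}

\subsection{Upper Bound}

The count $Z$ alone would give only $v\lesssim\sqrt\Gamma$, because a division doubles the weight of a cluster. We therefore weight each family also by the gap in front of it, so that a new family counts for little until it has moved away. Take $\mu=\Gamma$ and $\omega=e^{\mu y}$, and define
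\[
\phi(g)=\int_0^g\max\{0,-\ln[\mu(1+y)]\}\,dy,\qquad
\Phi=\sum_je^{\mu Y_j}\phi(g_j),\qquad G=\sum_j\frac{e^{\mu Y_j}}{1+g_j}.
\]
The function $\phi$ is concave and nondecreasing. It obeys $\phi'\le Cw$ and $c\min(g,1/\mu)\le\phi\le1/\mu$, and $\phi''=-1/(1+g)$ for $g<1/\mu-1$. Comparing the sums with $\int^Xe^{\mu y}dy$ gives, in a regular configuration,
\begin{equation}\label{eq:size}
c\,e^{\mu X}/\mu\le\Phi\le Cw\,e^{\mu X}/\mu,\qquad Z\le Ce^{\mu X}/\mu .
\end{equation}

Removing a center cannot increase $\Phi$, since $\phi$ is subadditive. Inserting a center at $y$, within distance $\delta$ of an existing one, increases $\Phi$ by at most $Cw\delta e^{\mu y}$. Indeed, if the nearby center is on the right, the increase is at most $e^{\mu y}\phi(\delta)$. If it is on the left, the increase is at most $e^{\mu y}[\mu\delta\phi(\infty)+\phi(\delta)]$.

We split a step into two operations. First, each uncrowded center moves by its free increment $\xi_j$, and the crowded centers stay in place. This preserves the order. The increments are independent, so Eq.~\eqref{eq:xi} and a Taylor expansion show that the mean change of the $j$th term of $\Phi$ is at most
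\[
e^{\mu Y_j}\left[\Pi\left(\mu^2\phi+\mu\phi'\right)-\frac{c}{g_j}\,\mathbf 1\{j\text{ uncrowded},\ g_j\le1/2\mu\}\right].
\]
Second, each crowded or broken family is replaced by its actual descendants. This means inserting at most $\Pi$ centers within $Cw^3$ of the old one, and then removing the old one. Together,
\begin{equation}\label{eq:Phi}
\av{\Phi_{t+1}-\Phi_t}_t\le\Pi\left(\mu Z+\cC+\av\cB_t\right)-cG .
\end{equation}
The terms of $G$ excluded by the indicator have been absorbed in $\mu Z$ and $\cC$.

Now let $U=\Phi+\beta'Z$, with $\beta'=e^{o(w)}\ge1$ to be chosen. Since $\beta'\mu<1$, Eqs.~\eqref{eq:Z} and \eqref{eq:Phi} give
\begin{equation}\label{eq:U}
\av{U_{t+1}-U_t}_t\le\Pi_1\left(\mu Z+\cC+\beta'\av\cB_t\right)-\beta'\av\cD_t-cG,
\end{equation}
where the power $\Pi_1$ does not depend on $\beta'$. We divide by $U_t$ and sum over steps, writing $\widehat F=\sum_{t<T}\av{F_t/U_t}$.

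Equations~\eqref{eq:C} and \eqref{eq:B} survive this division. Over $\Pi$ steps, $X$ moves by at most $\Pi$ and each family leaves at most $\Pi$ descendants. So $U$ grows by a factor at most $\Pi$, independently of $\beta'$. Also $U_t\lesssim U_{t+1}$ by Eq.~\eqref{eq:size}. Hence, up to terms bounded in $T$,
\begin{equation}\label{eq:hat}
\widehat\cC\le\Pi_2\,\beta\,\widehat\cD,\qquad
\widehat\cB\lesssim\Gamma\widehat Z+e^{-cw}\widehat\cC .
\end{equation}
Choose $\beta'=2\Pi_1\Pi_2\beta$. The deaths in Eq.~\eqref{eq:U} then outweigh all the crowding terms, including those that come from $\widehat\cB$. Using $\ln(U_{t+1}/U_t)\le(U_{t+1}-U_t)/U_t$, we obtain
\[
\av{\ln U_T}\le e^{o(w)}\Gamma\widehat Z-c\,\widehat G
\]
up to terms bounded in $T$. Separating the gaps smaller and larger than $\ell$ shows that
\begin{equation}\label{eq:split}
Z\le\ell G+CU/\ell\qquad(2\le\ell\le1/\mu).
\end{equation}
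We take $\ell=e^{-o(w)}/\Gamma$, small enough that the first term uses up at most half of $c\widehat G$. Since $\ln U\ge\Gamma X$, the result is
\begin{equation}\label{eq:key}
\Gamma\av{X_T}+\frac c2\,\widehat G\le e^{o(w)}\,\Gamma^2\,T
\end{equation}
for large $T$. This proves $v_+\lesssim\Gamma$.

Equation~\eqref{eq:key} also shows that the front is usually alone. Reflection symmetry gives $\av R\ge0$, so $\widehat G\lesssim\Gamma^2T$. Then $\widehat Z\lesssim\Gamma T$ by Eq.~\eqref{eq:split}. Since $\cC\le\Pi G$, Eq.~\eqref{eq:hat} gives $\widehat\cB\lesssim\Gamma^2T$. Finally $U\lesssim e^{\Gamma X}/\Gamma$. Averaged over steps, we therefore have
\begin{equation}\label{eq:alone}
\Big\langle\sum_j\frac{e^{-\Gamma(X-Y_j)}}{1+g_j}\Big\rangle\lesssim\Gamma,\qquad
\Pr(\text{the leading family breaks in the step})\lesssim\Gamma .
\end{equation}

\subsection{Lower Bound}

Most divisions are soon undone, and the front then gives back what it gained. Separate bounds on gains and losses are too crude to detect the difference. We use symmetry to cancel them, over periods of $L^2$ steps with $L=\lfloor\Gamma^{-1/5}\rfloor$.

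\begin{lemma}\label{lem:group}
Restart the process from a subset of the families of a regular configuration, and run it for $L^2$ steps.

(a) If the subset consists of $m$ families within $\Gamma^{-1}$ of the front, the mean number of breaks, plus the mean number of crowded families summed over steps, is $\lesssim m$.

(b) There is a power $\Pi_0\ge w^4$ with the following property. If all initial centers lie to the left of a point $y$ within $\Gamma^{-1}$ of the front, then the probability that a center passes $y+\Pi_0L$ is negligible. For a subset as in (a), the mirror statement holds too.
\end{lemma}

\begin{proof}
We keep the window fixed in space. Sum Eq.~\eqref{eq:Z} and use Eqs.~\eqref{eq:C} and \eqref{eq:B}. For $T\le L^2$,
\[
\av{Z_T}+\tfrac12\overline\cD\le\Pi Z_0+\Pi\left[(\mu^2+\Gamma)L^2+\mu+e^{-cw}\right]\max_{t\le T}\av{Z_t}.
\]
If $\mu=1/(\Pi_3L)$ with $\Pi_3$ a large enough power, the coefficient of the maximum is below $1/2$. Then $\max\av{Z_t}+\overline\cD\le\Pi Z_0$. For (a), take $\omega=1$ and use Eqs.~\eqref{eq:C} and \eqref{eq:B} again. For (b), take $\omega(x)=1/(1+e^{w^2-\mu(x-y)})$. Then $Z_0$ is negligible, while $Z_t\ge1/2$ if a center is beyond $y+w^2/\mu$.
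\end{proof}

At the beginning of a step, let $m$ be the largest index such that $g_2,\dots,g_m\le3\Pi_0L$. Call the first $m$ families the \emph{leading group}, and put $m'=\min(m,L^3)$. The first $m'$ families are within $\Pi L^4<\Gamma^{-1}$ of the front. By Eq.~\eqref{eq:alone}, averaged over steps,
\begin{equation}\label{eq:m}
\av{m'-1}\lesssim\Gamma L .
\end{equation}
Let $\delta X$ be the displacement of $X$ over the next $L^2$ steps.

If $m>L^3$, regularity gives $\delta X\ge-\Pi L^2\ge-m'$. If $m\le L^3$, run the leading group and the rest of the population separately. By Lemma~\ref{lem:group}(b) they stay far apart, so together they reproduce the true evolution. In each step, $X$ changes by the free increment of the leading family, unless that family is crowded or breaks. In that case the error is at most $\Pi$. Lemma~\ref{lem:group}(a) therefore shows that, for every $m$,
\begin{equation}\label{eq:loss}
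\av{\delta X}_t\ge-e^{o(w)}m' .
\end{equation}

For $m=1$ we can do better. Let $q$ be the conditional probability that the current excursion ends in a break, with $q=0$ if the family is single. If it breaks, the mean displacement is at least $-e^{o(w)}$, by the argument just given. Otherwise the family becomes single within half a step. Since the free center is a martingale, its displacement up to this moment contributes at least $-\Pi q$. From then on the separately run group is reflection symmetric. The further mean displacement of $X$ is thus $\av W/2$, where $W$ is the final distance between the extreme centers of the group. Hence
\begin{equation}\label{eq:gain}
\av{\delta X}_t\ge\tfrac12(1-q)\av W-e^{o(w)}q .
\end{equation}

To bound $\av W$, divide the first half of the period into intervals of duration $2w^9$. For any one interval, the family is single in its first $w^2$ units of time, without having broken before, with probability at least $1-\Pi\Gamma L^2\ge1/2$. By (B), it then turns into two single families at least $2w^4$ apart with probability at least $e^{-Jw}$. The first break occurs during this process, so these events are disjoint for different intervals.

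The two families evolve freely until one breaks or their gap $g$ is at most $w^4$ at the beginning of a step. Under free evolution $g$ is a martingale. By optional stopping, the paths that never reach $w^4$ contribute at least $w^4$ to its final mean. The paths with a further break contribute at most $\Pi\Gamma L^2\cdot\Pi L^2=o(1)$. Summing over the intervals gives $\av W\gtrsim e^{-Jw}L^2$.

We now average over the initial step. We use Eq.~\eqref{eq:gain} when $m=1$, and Eq.~\eqref{eq:loss} with $m'\le2(m'-1)$ otherwise. By Eqs.~\eqref{eq:alone} and \eqref{eq:m},
\[
\tau L^2v_-\ge e^{-Jw-o(w)}L^2-e^{o(w)}\Gamma L .
\]
Since $\Gamma/L\sim e^{-6Iw/5}$ and $J<6I/5$, the first term dominates. This completes the proof of Proposition~\ref{prop}.

\section{Division of Clusters}

It remains to establish (A) and (B). Over a fixed time, distances change by $o(w)$, so the competition coefficients hardly change. Define the \emph{frozen} process by keeping them at their initial values. A \emph{type} consists of the descendants of one initial individual, and types $i,j$ compete with coefficient $1-s_{ij}$, where $s_{ii}=0$. In the frozen process, the genealogy is independent of the motion.

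If the initial number of individuals is bounded and $k$ is continuous at their scaled distances, the true process converges to the frozen one over any fixed time as $w\to\infty$. To see this, build both on the same BBM with coupled clocks. The convergence is uniform on compact sets of such configurations, and the BBM dominates all the averages used below.

For the frozen populations considered here, the proof of Lemma~\ref{lem:density} shows that the total size $n$ obeys
\begin{equation}\label{eq:ntail}
\av{e^{\theta n_t}}\le C_\theta\qquad(t\ge1,\ \text{any }\theta).
\end{equation}
The same holds for a family up to its break.

\begin{lemma}\label{lem:A}
Let $k$ be continuous on $[0,r']$, and let $\lambda$ be positive, continuous and nonincreasing there. Suppose that in every frozen population of diameter $uw\le r'w$, at least two types survive to time $t$ with probability at most $Ce^{-\lambda(u)t}$. Then (A) holds for every $I<\int_0^r\sqrt{\lambda/2}\,du$.
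\end{lemma}

\begin{proof}
Let $\kappa=(1-\epsilon)\sqrt{\lambda/2}$, continued as a constant on each side of $[0,r']$. Its integral $\Psi(u)=\int_0^u\kappa$ is concave. For an isolated family of size $n$ and diameter $uw$, put $V=ne^{w\Psi(u)}$, and set $V=0$ after a break. We claim that for a suitable fixed time $h$ and all large $w$,
\begin{equation}\label{eq:V}
\av{V_h}\le\tfrac12V_0+C .
\end{equation}

Let $\delta_i$ be the displacement of individual $i$, alive at time $h$, from its initial ancestor, and let $\delta=\max|\delta_i|$. Before a break, $V_h\le e^{w\Psi(u)}n_he^{2\kappa(0)\delta}$, where $u$ is the initial value. The BBM gives $\av{e^{4\kappa(0)\delta}}\le C_hn_0$. By Eq.~\eqref{eq:ntail} and the Cauchy--Schwarz inequality, $\av{V_h}\le C_h\sqrt{n_0}\,e^{w\Psi(u)}$. This proves Eq.~\eqref{eq:V} when $n_0$ exceeds a constant that depends on $h$.

For bounded $n_0$, we distinguish whether the two extreme individuals at time $h$ have the same type. By concavity of $\Psi$,
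\[
V_h\le n_he^{2\kappa(0)\delta}+e^{w\Psi(u)}\,n_h{\sum_{i,j}}'e^{\kappa(u)(\delta_i-\delta_j)},
\]
where the sum is over pairs of different types. The first term has bounded mean. In the frozen process, $\delta_i-\delta_j$ is Gaussian with variance $4h$, independently of the genealogy. By H\"older's inequality and Eq.~\eqref{eq:ntail}, the factor multiplying $e^{w\Psi(u)}$ has frozen mean at most
\[
e^{2\kappa^2h}\av{n_h^3;\ \text{two types survive}}\le C_\epsilon\,e^{(1-\epsilon)^2\lambda h-(1-\epsilon)\lambda h}.
\]
Choose $h$ so that this is below $1/4$ for all $u\le r$. Convergence to the frozen process then proves Eq.~\eqref{eq:V}.

Iterating, $\av V\le C$ at all multiples of $h$. At each of these times, an unbroken family has diameter above $(r-\epsilon)w$ with probability at most $Ce^{-w\Psi(r-\epsilon)}$. A further growth of $\epsilon w$ within time $h$ is negligible. An excursion contains at most $w^2$ such times, and $\epsilon$ is arbitrary.
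\end{proof}

\begin{lemma}\label{lem:B}
Let $u_1>r$, and let $\lambda'$ be positive and piecewise continuous on $[0,u_1]$. Suppose that two frozen individuals at distance $uw\le u_1w$ both have descendants at time $t$ with probability at least $e^{-[\lambda'(u)+o(1)]t}$ as $t\to\infty$. Let $\bar n=1+N/k(r)$. For any $\nu\ge1$ and $0<\epsilon<1/2$, (B) holds whenever $J>\int_0^{u_1}\sqrt{\lambda'/2}\,du+J_\infty$, where
\begin{equation}\label{eq:Jinf}
J_\infty=\frac{2\bar n}{9\nu}+\frac{2\bar n^2\nu}{N}\int_0^\infty k\left((1-\epsilon)\left[u_1+(1+y)^{4/9}-1\right]\right)dy .
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:ntail}, the frozen event $n_t>\eta t$ is superexponentially rare for any $\eta>0$. From a state of size $n$ containing both types, one reaches one individual of each type in unit time with probability at least $e^{-Cn}$. It suffices to forbid births and to let one protected individual of each type kill the others. So, for large $h$, the frozen process has exactly one individual of each type at time $h$ with probability at least $e^{-(\lambda'+\eta)h}$.

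Their distance increases by $h\sqrt{8\lambda'}$, to within one unit, with Gaussian probability at least $ch^{-1/2}e^{-\lambda'h}$. The cost in log probability is thus $2\lambda'h$ for a distance $h\sqrt{8\lambda'}$, or $\sqrt{\lambda'/2}$ per unit length, up to an arbitrarily small error. At a continuity point of $k$ and $\lambda'$, the same estimate holds for the true process in a neighborhood of $u$. Finitely many such neighborhoods cover $[0,u_1]$, apart from intervals of total length $\eta$ around the discontinuities. We cross the latter at unit speed, with no births or deaths, at cost $O(\eta w)$. Repeating these moves after the first birth produces two individuals at distance $u_1w$ in time $O(w)$, at cost $w\int_0^{u_1}\sqrt{\lambda'/2}\,du$ plus an arbitrarily small multiple of $w$.

For the remaining distance we change the measure. Let the two individuals found independent free families, shifted rigidly by $\pm\gamma(t)/2$, where
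\[
\gamma(t)=w\left[(1+t/\nu w)^{4/9}-1\right],\qquad\int_0^\infty\dot\gamma^2dt=\frac{16w}{9\nu}.
\]
Up to time $2w^8$, with probability $1-o(1)$, neither family breaks and no excursion extends further than $\ln^2w$, by Lemma~\ref{lem:crude} and Eq.~\eqref{eq:bbm}. A free center has variance at most $C(1+t)$. Doob's inequality on dyadic time intervals then shows that all members stay within $w^{1/10}\sqrt{1+t}$ of the shifted starting points, again with probability $1-o(1)$. This deviation is smaller than $u_1w+\gamma(t)$ by a factor $O(w^{-1/90})$. The sizes are dominated by independent logistic chains, so with probability $1-o(1)$ both families are single at some time in $[w^8,w^8+w^2]$. Their distance is then of order $w^{37/9}\gg w^4$.

The true probability of this scenario is its average under the shifted law, weighted by the Girsanov factor and by the probability that neither family kills a member of the other. A free family has mean size at most $\bar n$. The Girsanov exponent therefore has mean at most $\frac{\bar n}8\int\dot\gamma^2dt$ and fluctuations $O(\sqrt w)$. On the scenario, the mean rate of mutual killing is at most $(2\bar n^2/N)\,k((1-\epsilon)(u_1+\gamma/w))$. Jensen's inequality gives the lower bound $e^{-wJ_\infty-o(w)}$.
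\end{proof}

\subsection{Flat-top Kernel}

A frozen population of diameter less than $w$ is neutral: every individual dies at rate $(n-1)/N$. Consider $F_{12}=n_1n_2/[n(n+1)]$, where $n_1,n_2$ are the sizes of two types. Births contribute
\[
\frac{n_1n_2(n+2)}{(n+1)(n+2)}-nF_{12}=0
\]
to $\cL F_{12}$. Deaths contribute
\[
\frac{n-1}{N}\left[\frac{n_1n_2(n-2)}{(n-1)n}-nF_{12}\right]=-\frac2NF_{12}.
\]
Hence $F=\sum_{i\ne j}F_{ij}$ satisfies exactly $\av{F_t}=F_0e^{-2t/N}$, for every $N$.

We have $F\le1$, and $F=1/3$ for two individuals of different types. Both types therefore survive with probability at least $\frac13e^{-2t/N}$. Beyond distance $w$ they survive with certainty. Lemma~\ref{lem:B} thus applies with $\lambda'=2/N$. For $u_1=1+2\epsilon$ the integral in Eq.~\eqref{eq:Jinf} vanishes, and $J_\infty\to0$ as $\nu\to\infty$.

Conversely, $F\ge2/(3n)$ whenever at least two types are present. This event therefore has probability at most
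\[
\Pr(n_t>t)+\tfrac32t\av{F_t}\le C_\epsilon e^{-(2/N-\epsilon)t}.
\]
Lemma~\ref{lem:A} applies with $\lambda=2/N-\epsilon$ and any $r<r'<1$. Both $I$ and $J$ can now be taken arbitrarily close to $N^{-1/2}=(2N_C)^{-1/2}$. Proposition~\ref{prop} proves Theorem~\ref{th:main}(a).

\subsection{Gaussian and Other Continuous Kernels}\label{sec:cont}

We now take $N$ large, and the constants no longer depend on it unless stated otherwise.

We first record some properties of Eq.~\eqref{eq:eig}. Its exponents at both endpoints are $0$ and $1$. The positive eigenfunction $f$ is therefore smooth on $[0,1]$ and comparable to $z(1-z)$, uniformly for bounded $S$. It is symmetric about $1/2$, and $(e^{Sz(1-z)}f')'<0$, so $(1-2z)f'\ge0$. Thus $f$ is a supersolution for any smaller $S$, which shows that $\Lambda$ is nonincreasing. The variational formula is
\[
\Lambda(S)=\min_f\frac{\int_0^1f'^2\,e^{Sz(1-z)}\,dz}{\int_0^1f^2\,e^{Sz(1-z)}\,dz/[z(1-z)]}.
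\]
The trial function $\min(4z,1,4-4z)$ gives $\Lambda\le8e^{-3S/64}$. Hence $0<b_p<\infty$.

Consider a frozen population with all $s_{ij}\le S/N$, and let $z$ be the frequency of one type. Let $\bar s$ be the mean of $s_{ij}$ between this type and the rest of the population, and $\bar s'$ the mean within the rest. The mean death rate of the rest exceeds that of the type by $(n/N)[(1-2z)\bar s-(1-z)\bar s']$. Births produce no drift in $z$, so
\begin{equation}\label{eq:drift}
\cL z=\frac{n^2}{N(n-1)}\,z(1-z)\left[(1-2z)\bar s-(1-z)\bar s'\right].
\end{equation}
For $z\le1/2$, this is largest when $\bar s=S/N$ and $\bar s'=0$, that is, for two types at the maximal distance. This is why additional subclusters do not help.

\emph{Bounded $S$.} Fix $S_1$ and a small $\eta$, and let $S\le S_1$. Suppose that $n$ lies in the band $|n/N-1|\le\eta$. The second and third absolute moments of the jumps of $z$ per unit time are $2z(1-z)[1+O(\eta)]/N$ and $O(z(1-z)/N^2)$. A Taylor expansion and Eq.~\eqref{eq:drift} give
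\begin{align}
\cL f(z)&\le-\frac{\Lambda(S)-C\eta}{N}\,f(z)&&\text{for any number of types, if }z\le\tfrac12,\label{eq:super}\\
\cL f(z)&\ge-\frac{\Lambda(S)+C\eta}{N}\,f(z)&&\text{for two types with }s_{12}=S/N.\label{eq:sub}
\end{align}

The total size has birth rate $n$, and death rate between $n[n(1-S/N)-1]/N$ and $n(n-1)/N$. The two comparison chains cannot go extinct. Both are driven toward $N+O(S_1)$, and climbing a distance proportional to $N$ against this drift has probability $e^{-cN}$. With $c$ depending on $\eta$, the following statements therefore hold except with probability $e^{-cN}$. From any initial state, $n$ is in the band throughout $[N,N+N^{3/2}]$. From the narrower band of half the width, it stays in the band for a time $N^{3/2}$ and ends in the narrower band.

Take two types, with frequencies $z_1,z_2$. The smaller of $f(z_1),f(z_2)$ belongs to the rarer type, whose frequency is at most $1/2$. So Eq.~\eqref{eq:super} holds for this minimum. The minimum is at least $c/N$ while both types are present, and there are at most $2N$ types at time $N$. Thus at least two types survive to time $N+N^{3/2}$ with probability at most
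\[
CN^3e^{-(\Lambda-C\eta)\sqrt N}+e^{-cN},
\]
uniformly in the initial state. Iterating this bound gives the hypothesis of Lemma~\ref{lem:A}, with an $N$-dependent prefactor and
\begin{equation}\label{eq:lam}
\lambda(u)=(1-\epsilon)\Lambda(Ns(u))/N .
\end{equation}
Here $\epsilon$ is arbitrarily small if $\eta$ is small and $N$ is large.

For the opposite bound, start with exactly two types and with $n$ in the narrower band. By Eq.~\eqref{eq:sub}, the process is in such a state again after time $N^{3/2}$ with probability at least $(c/N)e^{-(\Lambda+C\eta)\sqrt N}-e^{-cN}$. Iteration gives the hypothesis of Lemma~\ref{lem:B}, with
\begin{equation}\label{eq:lam1}
\lambda'(u)=(1+\epsilon)\Lambda(Ns(u))/N .
\end{equation}

\emph{Large $S$.} Take two types with $s_{12}=S/N$, where $S$ is above a large constant and $S\le N$. The total death rate lies between $n(n/2-1)/N$ and $n^2/N$. Starting in $[3N/4,5N/2]$, the size stays in $[N/2,3N]$ for a time $N$ and ends in $[3N/4,5N/2]$, except with probability $e^{-cN}$.

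Put $y=z-1/2$ and $V=\cosh\zeta y$, where $\zeta=c_1S$. The jumps of $y$ are $O(1/N)$ and occur at rate $O(N)$. For $|y|\le1/4$ and small $c_1$, Eq.~\eqref{eq:drift} gives
\[
\cL V\le\frac{\zeta S}{N}\left(-c\,y\tanh\zeta y+Cc_1\right)V\le\frac{\zeta S}{N}\left(-c'V+Ce^{\zeta/16}\right).
\]
Start from $|y|\le1/8$. The probability that $|y|$ exceeds $1/4$ before time $N$ is at most $2e^{-\zeta/4}(e^{\zeta/8}+C\zeta Se^{\zeta/16})$. The probability that it does not, but ends above $1/8$, is at most $2e^{-\zeta/8}(e^{\zeta/8-c'\zeta S}+Ce^{\zeta/16})$. Both are at most $e^{-cS}$. Iterating over periods of length $N$, we may take
\begin{equation}\label{eq:lam2}
\lambda'(u)=Ce^{-cNs(u)}/N .
\end{equation}

\emph{Completion of the proof.} Fix a large $S_0$, and set $r=(S_0/\sigma N)^{1/p}$ and $r'=2r$. On $[0,r']$, $Ns(u)$ is bounded. Substitute $u=y(\sigma N)^{-1/p}$. Equations~\eqref{eq:lam} and \eqref{eq:lam1} show that the integrals of $\sqrt{\lambda/2}$ and $\sqrt{\lambda'/2}$ over $[0,r]$ are both
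\[
\frac{1+O(\epsilon)}{\sigma^{1/p}N^{1/2+1/p}}\int_0^{S_0^{1/p}}\sqrt{\frac{\Lambda(y^p)}2}\,dy
\]
for large $N$. For $r<u\le u_1=N$ we use Eq.~\eqref{eq:lam2} and $s(u)\ge c\min(u^p,1)$. This part of the integral is at most
\[
CN^{-\alpha}\int_{S_0^{1/p}}^\infty e^{-cy^p}dy+CNe^{-cN},
\]
with constants independent of $S_0$. Finally $\bar n\le3N$, and the choice $\nu=e^{\sqrt N}$ in Eq.~\eqref{eq:Jinf} gives $J_\infty\le CNe^{-\sqrt N}+CNe^{\sqrt N-cN}=o(N^{-\alpha})$.

Taking $S_0$ large, $\epsilon$ small, and then $N$ large, we can make both $N^\alpha I$ and $N^\alpha J$ arbitrarily close to $b_p\sigma^{-1/p}$. In particular $J<6I/5$, and Proposition~\ref{prop} proves Theorem~\ref{th:main}(b). For the Gaussian kernel, $N=\sqrt{2\pi}N_C$ and $\sigma=1/2$, so that $\ln v\simeq-b_2w/(\sqrt\pi N_C)$.

\section{Summary}

We have derived the slow spreading law of the stochastic nonlocal Fisher equation from the individual-based dynamics. The exponent $\alpha=1/2+1/p$ has two parts. The first is set by the neutral width $\sqrt N$ of a cluster. The second is set by the distance $wN^{-1/p}$ at which reduced competition begins to protect two subclusters from drift. At large $N$, only the shape of the kernel near its maximum matters. For the flat-top kernel the neutral problem is exactly solvable, and the coefficient is known for every carrying capacity. In all cases the velocity equals the division rate to exponential accuracy, because most new clusters are eliminated before they diffuse away.

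Several questions remain. We have not determined the subexponential prefactor, nor shown that $v_+=v_-$ at finite $w$. For continuous kernels, the coefficient is established only when $N\to\infty$ is taken after $w\to\infty$. With self-competition the population dies out in this order of limits, so sustained spreading requires $N$ to grow with $w$. That joint limit is not covered by our proof.

\begin{thebibliography}{99}
\bibitem{fisher} R. A. Fisher, Ann. Eugenics \textbf{7}, 355 (1937).
\bibitem{kpp} A. N. Kolmogorov, I. G. Petrovsky, and N. S. Piskunov, Moscow Univ. Math. Bull. \textbf{1}, 1 (1937).
\bibitem{bd} E. Brunet and B. Derrida, Phys. Rev. E \textbf{56}, 2597 (1997).
\bibitem{mmq} C. Mueller, L. Mytnik, and J. Quastel, Invent. Math. \textbf{184}, 405 (2011).
\bibitem{meyer} M. Meyer, S. Havlin, and A. Bunde, Phys. Rev. E \textbf{54}, 5567 (1996).
\bibitem{young} W. R. Young, A. J. Roberts, and G. Stuhne, Nature \textbf{412}, 328 (2001).
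\bibitem{rogers} T. Rogers, A. J. McKane, and A. G. Rossberg, EPL \textbf{97}, 40008 (2012).
\bibitem{bnpr} H. Berestycki, G. Nadin, B. Perthame, and L. Ryzhik, Nonlinearity \textbf{22}, 2813 (2009).
\bibitem{penington} S. Penington, \emph{The spreading speed of solutions of the non-local Fisher-KPP equation}, arXiv:1708.07965.
\bibitem{mp} P. Maillard and S. Penington, \emph{Branching random walk with non-local competition}, arXiv:2209.14653.
\bibitem{gk} Y. A. Ganan and D. A. Kessler, \emph{Front propagation and clustering in the stochastic nonlocal Fisher equation}, arXiv:1708.05141.
\bibitem{ks} D. A. Kessler and N. M. Shnerb, \emph{Diversification under global competition: a cutoff-induced localization mechanism}, arXiv:2611.16887.
\bibitem{robertson} A. Robertson, Genetics \textbf{47}, 1291 (1962).
\bibitem{miller} G. F. Miller, Proc. Cambridge Philos. Soc. \textbf{58}, 588 (1962).
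\bibitem{claessen} D. Claessen, J. Andersson, L. Persson, and A. M. de Roos, Evol. Ecol. Res. \textbf{9}, 51 (2007).
\bibitem{sagitov} S. Sagitov, B. Mehlig, P. Jagers, and V. Vatutin, \emph{Evolutionary branching in a stochastic population model with discrete mutational steps}, arXiv:1204.6204.
\bibitem{wakano} J. Y. Wakano and Y. Iwasa, Genetics \textbf{193}, 229 (2013).
\bibitem{dms} C. R. Doering, C. Mueller, and P. Smereka, Physica A \textbf{325}, 243 (2003).
\bibitem{hk} O. Hallatschek and K. S. Korolev, Phys. Rev. Lett. \textbf{103}, 108103 (2009).
\bibitem{mmr} C. Mueller, L. Mytnik, and L. Ryzhik, \emph{The speed of a random front for stochastic reaction-diffusion equations with strong noise}, arXiv:1903.03645.
\end{thebibliography}

\end{document}
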